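\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{MAIN}{Main Theorem}[section]
\newtheorem{LEMMA}[MAIN]{Lemma}
\newtheorem{DEF}[MAIN]{Definition}
\newtheorem{PROP}[MAIN]{Proposition}
\newtheorem{EX}[MAIN]{Example}
\newtheorem{COR}[MAIN]{Corollary}
\newtheorem{CONJ}[MAIN]{Conjecture}
\newtheoremstyle{numbered}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{PAR}[MAIN]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{Holt's Vanishing Conjecture and the Second Cohomology of Uncountable Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

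\maketitle

\section*{Abstract}

Holt proved in 1981 that uncountable locally finite groups have one end. He conjectured that, more generally, the cohomology with induced coefficients of a locally finite group of cardinality $\aleph_n$ vanishes in degrees $\le n$. We prove the first open case, degree two, and do so for all amenable groups: if $G$ is amenable and $|G|\ge\aleph_2$, then $H^2(G,AG)=0$ for every abelian group $A$. We also prove the conjecture in all degrees for a class of locally finite groups that contains all groups of finitary permutations and all subgroups of free groups of locally finite varieties. The proofs are in ZFC.

\tableofcontents

\section{Introduction}

Let $G$ be a group and $A$ an abelian group. We write $AG$ for the module of finitely supported functions $G\to A$, with $G$ acting by left translation. The groups $H^i(G,AG)$ describe $G$ at infinity: $H^0$ detects whether $G$ is finite, and $H^1$ measures the ends of $G$.

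A countably infinite locally finite group has infinitely many ends. Holt \cite{Hol81} proved that an uncountable one has a single end, and he conjectured that each further step in the cardinality kills one more cohomology group. We state this part of his conjecture with general coefficients, as in \cite[Conjecture~1.2]{DKLT02}.

\begin{CONJ}[Holt]\label{CONJHOLT}
Let $n\ge 0$ and let $G$ be a locally finite group with $|G|\ge\aleph_n$. Then $H^i(G,AG)=0$ for all $i\le n$ and all abelian groups $A$.
\end{CONJ}

\begin{PAR}
If $G$ is locally finite and $|G|=\aleph_n$, then $H^i(G,AG)=0$ for $i>n+1$, because $G$ acts with finite stabilizers on a contractible complex of dimension $n+1$ \cite{DKLT02}. Conjecture~\ref{CONJHOLT} therefore says that the cohomology is concentrated in degree $n+1$.

The remaining parts of Holt's conjecture predict the size of this top group and the cohomological dimension of $G$. Kropholler and Thomas \cite{KT97} obtained consistency results for these parts. Dicks, Kropholler, Leary and Thomas \cite[Theorem~5.4]{DKLT02} determined the size of $H^2(G,AG)$ for $|G|=\aleph_1$ in ZFC. Those are non-vanishing statements. The vanishing asserted in \ref{CONJHOLT} is known for abelian groups, see the account in \cite[Section~1]{DKLT02}. For general locally finite groups it was, to our knowledge, known only in degrees $0$ and $1$.
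\end{PAR}

In degrees above two we will use the following condition. It is inherited by subgroups.

\begin{DEF}\label{DEFTRACES}
A locally finite group $G$ has {\bf small traces} if the following holds for all subgroups $S,K$ with $\aleph_0\le |S|<|K|$ and all finite subsets $Y\subset S$. The ratio
\[ |E\cap K|\,/\,|E\cap S| \]
is unbounded as $E$ ranges over the finite subgroups of $G$ containing $Y$.
\end{DEF}

Our result is:

\vspace{0.2cm}

{\bf Theorem }(cf.\@ Main Theorem~\ref{MAINTHM}). {\em Let $A$ be an abelian group.
\begin{enumerate}
\item If $G$ is amenable and $|G|\ge\aleph_2$, then $H^i(G,AG)=0$ for $i\le 2$.
\item If $G$ is locally finite with small traces and $|G|\ge\aleph_n$, then $H^i(G,AG)=0$ for $i\le n$.
\end{enumerate}}

\begin{PAR}
Locally finite groups are amenable, so the first assertion settles Conjecture~\ref{CONJHOLT} in degree two. In group-theoretic terms, every extension of an amenable group $G$ of cardinality at least $\aleph_2$ by the module $AG$ splits, and is thus the wreath product $A\wr G$.

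The bound $\aleph_2$ cannot be lowered, by the result of \cite{DKLT02} quoted above. Amenability cannot be omitted either: for $G=\Z^2*F$, with $F$ free of any rank, $H^2(G,\Z G)\cong H^2(\Z^2,\Z G)\neq 0$.

In Section~\ref{SECTEX} we check that the second assertion applies to groups of finitary permutations, to locally normal groups, and to all subgroups of stable linear groups over finite fields, of direct sums of countable locally finite groups, and of free groups of locally finite varieties. We do {\em not} prove Conjecture~\ref{CONJHOLT} in degrees $\ge 3$ for arbitrary locally finite groups.
\end{PAR}

\begin{PAR}
The proof is an induction on $n$, in the tradition of Osofsky's work on homological dimension and cardinality \cite{Oso70}. A cocycle with values in $AG$ has the property that, for many small subgroups $S$, its restriction to $S$ takes values in $AS$. In other words, it vanishes on all cosets of $S$ but one. We want to conclude that it is trivial on the last coset, too.

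To make this inductive, we prove a vanishing theorem for a larger family of modules. They consist of the top-dimensional cycles in the coset complex of finitely many subgroups which avoid one distinguished coset of each subgroup. This condition is not invariant under $G$. It becomes invariant if the distinguished cosets vary with a point of the Stone--\v{C}ech compactification of $G$, so we work over the translation algebra familiar from coarse geometry \cite{Roe03}. Each step of the induction adds one subgroup and lowers both the degree and the cardinality by one.

What is left is a finite problem: a cycle has to be moved off a given coset. We solve it by counting in F\o lner sets, a device which goes back to Tamari's proof of the Ore condition for amenable group rings \cite{Tam54}, and by a connectivity argument in coset graphs. Holt's proof in degree one is also based on connectivity in finite groups.
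\end{PAR}

\section{Modules of cycles over the translation algebra}\label{SECTMOD}

Throughout, $G$ is a group and $A$ is an abelian group. Modules are left modules and cosets are left cosets.

\begin{PAR}\label{PARLAMBDA}
Let $\BB$ be the ring of bounded functions $G\to\Z$, with the action $(g\cdot b)(x)=b(g^{-1}x)$. The {\bf translation algebra} is the crossed product
\[ \Lambda:=\BB\rtimes G=\bigoplus_{g\in G}\BB g,\qquad g\,b\,g^{-1}=g\cdot b. \]
We write $1_D\in\BB$ for the indicator function of $D\subset G$. Pointwise multiplication and translation make $AG$ a $\Lambda$-module.

For a subgroup $L$ put
\[ N(L):=\Lambda\otimes_{\Z L}\Z=\BB\otimes\Z[G/L]. \]
We view its elements as functions $\eta: G\to\Z[G/L]$ with finite range. Then $\BB$ acts pointwise and $(g\eta)(x)=g\cdot\eta(g^{-1}x)$. An inclusion $L\subset L'$ induces a projection $N(L)\to N(L')$.

Since $\BB$ is torsion-free, $\Lambda$ is flat as a right $\Z G$-module. Hence
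\begin{equation}\label{eqbasechange}
\Ext^i_\Lambda(N(G),AG)\cong H^i(G,AG).
\end{equation}
For a $\Lambda$-module $M$ we abbreviate $\Ext^i(M):=\Ext^i_\Lambda(M,AG)$.
\end{PAR}

\begin{PAR}
Let $L\subset S$ be subgroups. We say that $z\in\Z[G/L]$ {\bf avoids} a coset $w\in G/S$ if no coset in the support of $z$ is contained in $w$.

The element $1_S\in\Lambda$ commutes with $L$. Right multiplication by $1_S$ therefore defines an idempotent $\Lambda$-linear endomorphism $e_S$ of $N(L)$. From $b\,g\,1_S=b\,1_{gS}\,g$ we see that $(e_S\eta)(x)$ is the part of $\eta(x)$ supported on cosets contained in $xS$. So $e_S\eta=0$ if and only if $\eta(x)$ avoids $xS$ for every $x\in G$. These idempotents commute with one another, and $e_S$ commutes with the projection $N(L)\to N(L')$ whenever $L\subset L'\subset S$.
\end{PAR}

\begin{DEF}
A {\bf configuration of length $r\ge 0$} is a tuple $\sigma=(H;S_1,\dots,S_r)$ of subgroups of $G$. Its {\bf core} is $K:=H\cap S_1\cap\dots\cap S_r$. Let $K_j$ be the same intersection with $S_j$ omitted. We define
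\begin{eqnarray*}
Z(\sigma)&:=&\{z\in\Z[G/K]\mid z \text{ maps to $0$ in $\Z[G/K_j]$ for } j=1,\dots,r\},\\
\YY(\sigma)&:=&\{\eta\in N(K)\mid \text{for all $x$, $\eta(x)$ lies in $Z(\sigma)$ and avoids } xS_1,\dots,xS_r\}.
\end{eqnarray*}
\end{DEF}

Thus $Z(\sigma)$ is a $\Z G$-module, and $\YY(\sigma)$ is the kernel of the $\Lambda$-linear map
\begin{equation}\label{eqkernel}
N(K)\longrightarrow\bigoplus_{j=1}^r N(K_j)\ \oplus\ \bigoplus_{j=1}^r N(K)
\end{equation}
whose components are the projections and the $e_{S_j}$. For the configuration $(G)$ of length $0$ we get $\YY(\sigma)=N(G)$.

\begin{PAR}\label{PAROFF}
Let $\sigma$ be as above and let $S$ be another subgroup. We form the two configurations
\[ \sigma|S:=(H\cap S;S_1,\dots,S_r),\qquad \sigma*S:=(H;S_1,\dots,S_r,S). \]
Both have core $K\cap S$. The projection $G/(K\cap S)\to G/K$ induces maps
\[ p: Z(\sigma|S)\to Z(\sigma),\qquad p:\YY(\sigma|S)\to\YY(\sigma). \]
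All subgroups occurring in the modules of (\ref{eqkernel}) for $\sigma|S$ are contained in $S$. Hence $e_S$ acts on $\YY(\sigma|S)$, and we get a decomposition
\[ \YY(\sigma|S)=\YY(\sigma|S)^{\on}\oplus\YY(\sigma|S)^{\off} \]
into its image and its kernel. By the definitions, the sequence
\begin{equation}\label{eqexact}
0\longrightarrow\YY(\sigma*S)\longrightarrow\YY(\sigma|S)^{\off}\overset{p}{\longrightarrow}\YY(\sigma)
\end{equation}
is exact.
\end{PAR}

\section{Restriction to small subgroups}

In this section $G$ is arbitrary and $\sigma$ is a fixed configuration.

\begin{LEMMA}\label{LEMMALIMIT}
Let $\mathcal{S}$ be a directed family of subgroups with union $G$, and let $m\ge 0$. Assume that $\Ext^i(\YY(\sigma|S))=0$ for all $S\in\mathcal{S}$ and $i<m$. Then $\Ext^i(\YY(\sigma))=0$ for $i<m$, and the maps $p^*$ induce an isomorphism
\[ \Ext^m(\YY(\sigma))\cong\varprojlim_{S\in\mathcal{S}}\Ext^m(\YY(\sigma|S)). \]
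\end{LEMMA}
\begin{proof}
For every subgroup $L$ we have $N(L)=\varinjlim_S N(L\cap S)$. Direct limits commute with the kernel of (\ref{eqkernel}), so $\YY(\sigma)=\varinjlim_S\YY(\sigma|S)$. For any directed system of modules $(M_S)$ there is a first quadrant spectral sequence \cite[Th\'eor\`eme~4.2]{Jen72}
\[ E_2^{a,b}={\varprojlim}^{a}\Ext^b(M_S)\ \Longrightarrow\ \Ext^{a+b}(\varinjlim M_S). \]
In our case the rows $b<m$ vanish, which gives both assertions.
\end{proof}

The next statement uses that the elements of $AG$ have finite support.

\begin{PROP}\label{PROPCLOSED}
Let $c\in\Ext^m(\YY(\sigma))$ and let $T\subset G$ be an infinite subset. There is a subgroup $S\supset T$ with $|S|=|T|$ such that $p^*c$ restricts to zero on $\YY(\sigma|S)^{\off}$.
\end{PROP}
\begin{proof}
Choose a free resolution $P_\bullet\to\YY(\sigma)$ over $\Lambda$, bases of the $P_i$, and a cocycle $\gamma:P_m\to AG$ representing $c$. Let $\theta$ be a sufficiently large regular cardinal. By the L\"owenheim--Skolem theorem, the structure of all sets of hereditary cardinality $<\theta$ has an elementary submodel $\MM$ of cardinality $|T|$ which contains $T$ as a subset and has $G$, $A$, $\sigma$ and the chosen data as elements. Recall that a finite set which is an element of $\MM$ is also a subset of $\MM$. Put
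\[ S:=G\cap\MM,\quad \BB':=\BB\cap\MM,\quad \Lambda':=\Lambda\cap\MM=\BB'\rtimes S,\quad P'_\bullet:=P_\bullet\cap\MM. \]
Each $P'_i$ is free over $\Lambda'$ on the basis elements lying in $\MM$. By elementarity, $P'_\bullet$ is a resolution of $\YY':=\YY(\sigma)\cap\MM$.

STEP 1: {\em $\Lambda$ is flat as a right $\Lambda'$-module.} The ring $\BB'$ contains the indicator functions of the level sets of its elements. It is thus a directed union of subrings isomorphic to finite products of copies of $\Z$. The torsion-free group $\BB$ is flat over each of these subrings, hence over $\BB'$. Therefore $\BB\rtimes S=\BB\otimes_{\BB'}\Lambda'$ is flat over $\Lambda'$. Finally, $\Lambda$ is a free right $\BB\rtimes S$-module on a set of representatives of $G/S$.

STEP 2: {\em $\Lambda\otimes_{\Lambda'}\YY'=\YY(\sigma|S)$, and the natural map to $\YY(\sigma)$ is $p$.} Let $L\in\MM$ be a subgroup of $G$. A coset of $L$ is an element of $\MM$ if and only if it meets $S$. Hence
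\[ N(L)\cap\MM=\BB'\otimes\Z[S/(L\cap S)]=\Lambda'\otimes_{\Z[L\cap S]}\Z, \]
and so $\Lambda\otimes_{\Lambda'}(N(L)\cap\MM)=N(L\cap S)$. The natural map from this module to $N(L)$ is the projection.

Each component of (\ref{eqkernel}) sends the canonical generator to the canonical generator, or to $1_{S_j}$ times it. If we intersect (\ref{eqkernel}) with $\MM$ and apply $\Lambda\otimes_{\Lambda'}-$, we therefore obtain the map (\ref{eqkernel}) for $\sigma|S$. The claim follows from Step~1.

STEP 3: By the first two steps, $\Lambda\otimes_{\Lambda'}P'_\bullet$ is a free resolution of $\YY(\sigma|S)$, and $p^*c$ is represented by the cocycle
\[ \gamma': a\otimes u\longmapsto a\,\gamma(u). \]
The element $1_S$ commutes with $\Lambda'$. So $a\otimes u\mapsto a1_S\otimes u$ is a well-defined endomorphism of this resolution, and it lifts $e_S$. For $u\in P'_m$ the support of $\gamma(u)$ is a finite set belonging to $\MM$, hence a subset of $S$. Thus $1_S\gamma(u)=\gamma(u)$, and $\gamma'$ is unchanged by composition with this endomorphism. We obtain $p^*c=e_S^*\,p^*c$. Since $e_S$ is zero on $\YY(\sigma|S)^{\off}$, the assertion follows.
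\end{proof}

\section{Preliminaries on counting, and vanishing in degree zero}

\begin{PAR}\label{PARW}
Let $\sigma=(H;S_1,\dots,S_r)$ be a configuration with core $K$. Put
\[ W:=\prod_{j=1}^r\big(G/S_j\cup\{\infty\}\big), \]
where each factor is the one-point compactification of the discrete set $G/S_j$. Let $L\subset K$ be a subgroup. We say that $z\in\Z[G/L]$ avoids $w=(w_j)\in W$ if it avoids each $w_j\ne\infty$. The set $W_z$ of all $w$ avoided by $z$ is obtained by removing finitely many isolated points from each factor. It is therefore open and compact.

Amenability will be used in the following form, which is a consequence of F\o lner's criterion:
\begin{itemize}
\item[(F)] For every finite $T\subset G$ there is a finite non-empty $\Phi_0\subset G$ with $|\Phi_0T|\le 2|\Phi_0|$.
\end{itemize}
\end{PAR}

\begin{LEMMA}\label{LEMMASEP}
Let $z\in\Z[G/L]$ have at most $\ell$ cosets in its support, let $w\in W_z$, and put $\delta:=2^{-r(\ell+1)}$. Every finite set $\Phi_0\subset G$ has a subset $\Phi$ with $|\Phi|\ge\delta|\Phi_0|$ such that $h^{-1}h'z$ avoids $w$ for all $h,h'\in\Phi$.
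\end{LEMMA}
\begin{proof}
Colour the elements of the disjoint union $\coprod_jG/S_j$ red or blue, independently and with equal probability. Call $h\in\Phi_0$ good if, for each $j$ with $w_j\neq\infty$, the coset $hw_j$ is red and the cosets $hyS_j$ are blue for all $yL$ in the support of $z$. These are at most $r(\ell+1)$ conditions. They are compatible because $z$ avoids $w$. So each $h$ is good with probability at least $\delta$, and for some colouring the set $\Phi$ of good elements has at least $\delta|\Phi_0|$ elements. For $h,h'\in\Phi$ the cosets $h'yS_j$ and $hw_j$ have different colours. Hence $h^{-1}h'yS_j\ne w_j$.
\end{proof}

We write $\|v\|$ for the sum of the absolute values of the coefficients of $v$.

\begin{LEMMA}\label{LEMMAREL}
For every $C\ge 0$ there is $\varepsilon(C)>0$ with the following property. Let $m\ge1$ and $t\le\varepsilon(C)m$, and let $v_1,\dots,v_m\in\Z^t$ satisfy $\|v_i\|\le C$. Then $\sum_i a_iv_i=0$ for some $a_i\in\{0,1,-1\}$, at least one of which equals $1$.
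\end{LEMMA}
\begin{proof}
Choose $0<\rho<1$ with $\rho^{-C}<\sqrt2$. Then choose $\varepsilon=\varepsilon(C)>0$ with $\big(\frac{1+\rho}{1-\rho}\big)^{\varepsilon}\le\sqrt2$. The number of $v\in\Z^t$ with $\|v\|\le Cm$ is at most
\[ \rho^{-Cm}\sum_{v\in\Z^t}\rho^{\|v\|}=\rho^{-Cm}\Big(\frac{1+\rho}{1-\rho}\Big)^t<2^m. \]
Hence two different subsets of $\{1,\dots,m\}$ give the same sum. Subtract one from the other, and change the sign if necessary.
\end{proof}

The relations have coefficients $\pm1$, and this is what allows arbitrary coefficient groups $A$.

\begin{PROP}\label{PROPHOM}
Let $G$ be amenable and let $\sigma$ be a configuration of any length whose core $K$ is infinite. Then $\Hom_\Lambda(\YY(\sigma),AG)=0$.
\end{PROP}
\begin{proof}
Let $\varphi:\YY(\sigma)\to AG$ be $\Lambda$-linear, and put $w:=(S_1,\dots,S_r)\in W$. If $z\in Z(\sigma)$ avoids $w$, then $1_{\{1\}}\otimes z$ lies in $\YY(\sigma)$, and we set
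\[ f(z):=\varphi(1_{\{1\}}\otimes z)(1)\in A. \]
The map $f$ is additive. Linearity of $\varphi$ with respect to $1_{\{1\}}x^{-1}\in\Lambda$ gives
\begin{equation}\label{eqphi}
\varphi(\eta)(x)=f(x^{-1}\cdot\eta(x))\qquad\text{for all $\eta\in\YY(\sigma)$ and $x\in G$.}
\end{equation}
So it suffices to show $f=0$.

Fix $z\in Z(\sigma)$ avoiding $w$. Define $\eta\in\YY(\sigma)$ by $\eta(x)=z$ if $x^{-1}z$ avoids $w$, and $\eta(x)=0$ otherwise. The function $\varphi(\eta)$ has finite support. By (\ref{eqphi}) there is thus a finite set $\Sigma\subset G$ such that
\begin{equation}\label{eqsigma}
f(gz)=0\qquad\text{whenever $g\notin\Sigma$ and $gz$ avoids $w$.}
\end{equation}

Let $Y\subset G$ be a finite set of representatives of the support of $z$. Let $Q\subset K$ be a subset with $N$ elements, where $N$ will be chosen large. By (F) there is $\Phi_0$ with $|\Phi_0YQ|\le2|\Phi_0|$. Each coset of $K$ meeting $\Phi_0Y$ contains at least $N$ elements of $\Phi_0YQ$. The supports of the $hz$ with $h\in\Phi_0$ therefore comprise at most $2|\Phi_0|/N$ cosets in total.

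Take $\Phi\subset\Phi_0$ as in Lemma~\ref{LEMMASEP}. Choose a maximal subset $\Psi\subset\Phi$ such that $h^{-1}h'\notin\Sigma$ for all distinct $h,h'\in\Psi$. Then
\[ |\Psi|\ge\frac{\delta\,|\Phi_0|}{2|\Sigma|+1}. \]
Neither $\delta$ nor $\Sigma$ depends on $N$. For large $N$ we thus have $2|\Phi_0|/N\le\varepsilon(\|z\|)|\Psi|$, and Lemma~\ref{LEMMAREL} gives a relation $\sum_{h\in\Psi}a_h\,hz=0$ with $a_{h_0}=1$ for some $h_0$. Hence
\[ z=-\sum_{h\in\Psi\setminus\{h_0\}}a_h\,h_0^{-1}hz. \]
Each $h_0^{-1}hz$ on the right avoids $w$, and $h_0^{-1}h\notin\Sigma$. So $f(z)=0$ by (\ref{eqsigma}).
\end{proof}

\section{Moving cycles off a subgroup}

We keep the notation of \ref{PAROFF} and \ref{PARW}.

\begin{DEF}
A subgroup $S$ is {\bf avoidable} for $\sigma$ if $\YY(\sigma|S)^{\off}$ and $\YY(\sigma|S)$ have the same image in $\YY(\sigma)$.
\end{DEF}

By compactness, this can be checked one cycle at a time.

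\begin{LEMMA}\label{LEMMACRIT}
The subgroup $S$ is avoidable for $\sigma$ provided that the following holds:
\begin{itemize}
\item[$(\ast)$] For every $z\in Z(\sigma|S)$ supported on cosets contained in $S$, and every $w\in W_z$, there is $\zeta\in Z(\sigma|S)$ which avoids $w$ and the coset $S$, and satisfies $p(\zeta)=p(z)$.
\end{itemize}
\end{LEMMA}
\begin{proof}
We must show that $p(\eta)$ lies in $p(\YY(\sigma|S)^{\off})$ for every $\eta\in\YY(\sigma|S)^{\on}$. Multiplying $\eta$ by the indicator functions of its finitely many level sets, we reduce to $\eta=1_D\otimes z$ with $D\ne\emptyset$ and $z\ne0$. For each $x\in D$ the element $z$ is supported on cosets contained in $xS$. After a translation we may therefore assume that $D\subset S$ and that $z$ is supported on cosets contained in $S$.

By $(\ast)$, the compact set $W_z$ is covered by open sets $W_\zeta$, where $\zeta\in Z(\sigma|S)$ avoids $S$ and $p(\zeta)=p(z)$. Choose a finite subcover $W_{\zeta_1},\dots,W_{\zeta_k}$. For $x\in D$ the point $(xS_1,\dots,xS_r)$ lies in $W_z$. Let $\eta'(x)$ be the first $\zeta_i$ which avoids this point, and put $\eta'(x)=0$ for $x\notin D$. The function $\eta'$ has finite range. It lies in $\YY(\sigma|S)^{\off}$, since $xS=S$ for $x\in D$. Finally, $p(\eta')=p(\eta)$.
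\end{proof}

\begin{PROP}\label{PROPAVOID1}
Let $G$ be amenable, let $\sigma$ be a configuration of length $r\le1$ with core $K$, and let $S$ be a subgroup such that $K\cap S$ has infinite index in $K$. Then $S$ is avoidable for $\sigma$.
\end{PROP}
\begin{proof}
We verify $(\ast)$. Put $B:=K\cap S$. If $r=0$, write $z=\sum n_y\,yB$ with $y\in S$, pick $k\in K\setminus S$, and take $\zeta=\sum n_y\,ykB$.

Now let $\sigma=(H;S_1)$ and put $H':=H\cap S$. Then $B=K\cap H'$, and $Z(\sigma|S)$ is the kernel of $\Z[G/B]\to\Z[G/H']$. An element $z$ as in $(\ast)$ is a sum of differences of two cosets which belong to its support and have the same image in $G/H'$. It suffices to treat one such difference. After translating $z$ and $w$ by an element of $S$, we may assume
\[ z=y_1B-y_2B\ne 0\qquad\text{with } y_1,y_2\in H'. \]

Let $X$ be the bipartite graph with vertex set $G/K\sqcup G/H'$ and edge set $G/B$, in which $gB$ joins $gK$ and $gH'$. We claim:
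\begin{quote}
{\em The vertices $y_1K$ and $y_2K$ are joined by a path in $X$ which does not pass through the vertex $H'$ and all of whose edges avoid $w$.}
\end{quote}
Given such a path, let $\zeta$ be the alternating sum of its edges. Then $\zeta\in Z(\sigma|S)$, it avoids $w$, and $p(\zeta)=y_1K-y_2K=p(z)$. All edges of the path are cosets contained in $H$. If one of them were contained in $S$, it would be contained in $H'$ and hence be incident to the vertex $H'$. So $\zeta$ avoids $S$ as well. It remains to prove the claim.

STEP 1: {\em Construction of a finite subgraph.} Let $\delta=1/8$, which is the constant of Lemma~\ref{LEMMASEP} for $r=1$ and $\ell=2$. Choose $N>4/\delta$ and a set $Q\subset K$ of $N$ elements lying in distinct cosets of $B$. Put $Q_i:=y_iQy_i^{-1}$ for $i=1,2$. By (F) there is $\Phi_0$ with $|\Phi_0Q_i^{-1}|\le2|\Phi_0|$ for both $i$. Let $\Phi\subset\Phi_0$ be given by Lemma~\ref{LEMMASEP} for $z$ and $w$.

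We delete elements from $\Phi$, one at a time, as long as the following rule applies. An element $h$ is deleted if, for some $i\in\{1,2\}$, none of the sets $gQ_i$ with $g\in hQ_i^{-1}$ contains a remaining element other than $h$. Consider the pairs $(g,i)$ such that $gQ_i$ contains a remaining element. Initially there are at most $4|\Phi_0|$ of them, and each deletion lowers their number by at least $N$. So there are at most $4|\Phi_0|/N<\delta|\Phi_0|$ deletions. We are left with a non-empty set $\Psi\subset\Phi$.

For each $h\in\Psi$ and each $i$ there are now $h'\in\Psi$, $g\in G$, and distinct $q,q'\in Q$ with $h=gy_iqy_i^{-1}$ and $h'=gy_iq'y_i^{-1}$. Since $y_i\in H'$ and $q^{-1}q'\in K\setminus H'$, we get
\begin{equation}\label{eqpartner}
hy_iK=gy_iK=h'y_iK,\qquad hH'=gy_iqH'\ne gy_iq'H'=h'H'.
\end{equation}
Let $X_\Psi$ be the finite subgraph of $X$ formed by the edges $hy_iB$ with $h\in\Psi$ and $i=1,2$. The edge $hy_iB$ joins $hy_iK$ and $hH'$. By (\ref{eqpartner}), every vertex of $X_\Psi$ in $G/K$ has at least two distinct neighbours in $X_\Psi$.

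STEP 2: {\em A vertex which does not separate.} Fix a vertex $v_0\in G/H'$ of $X_\Psi$. Among the vertices in $G/H'$ of the component of $v_0$ in $X_\Psi$, choose one, $v$, at maximal distance from $v_0$, distances being measured in $X_\Psi$. By Step~1 we have $v\ne v_0$.

Let $u$ be a neighbour of $v$ in $X_\Psi$. It has a second neighbour $v'\ne v$, and $v'$ is not farther from $v_0$ than $v$ is. A shortest path from $v_0$ to $v'$ thus misses $v$. Hence every neighbour of $v$ is joined to $v_0$ in $X_\Psi\setminus\{v\}$.

Write $v=hH'$ with $h\in\Psi$. Then $hy_1K$ and $hy_2K$ are joined by a path in $X_\Psi\setminus\{v\}$. Its translate by $h^{-1}$ joins $y_1K$ to $y_2K$ and misses the vertex $H'$. The edges of the translate have the form $h^{-1}h'y_iB$ with $h'\in\Psi$, so they avoid $w$ by the choice of $\Phi$. This proves the claim.
\end{proof}

For configurations of greater length we use a counting argument in place of the connectivity argument. This is the only place where Definition~\ref{DEFTRACES} is needed.

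\begin{PROP}\label{PROPAVOID2}
Let $G$ be locally finite with small traces, let $\sigma$ be a configuration of any length with core $K$, and let $S$ be a subgroup with $\aleph_0\le|S|<|K|$. Then $S$ is avoidable for $\sigma$.
\end{PROP}
\begin{proof}
Let $z$ and $w$ be as in $(\ast)$, and let $Y\subset S$ be a finite set of representatives of the support of $z$. Let $\delta$ be as in Lemma~\ref{LEMMASEP} and put $\varepsilon:=\varepsilon(\|z\|)$. Choose a finite subgroup $E\supset Y$ with
\[ |E\cap S|\le\delta\varepsilon\,|E\cap K|. \]
Apply Lemma~\ref{LEMMASEP} with $\Phi_0=E$. Let $\Psi\subset\Phi$ contain exactly one element from each coset of $E\cap S$ which meets $\Phi$. Then $|\Psi|\ge\delta|E|/|E\cap S|$.

The elements $h\,p(z)$ with $h\in\Psi$ are supported on the image of $E$ in $G/K$. This image has $|E|/|E\cap K|\le\varepsilon|\Psi|$ elements. Lemma~\ref{LEMMAREL} gives a relation $\sum_{h\in\Psi}a_h\,h\,p(z)=0$ with $a_{h_0}=1$ for some $h_0$. Put
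\[ \zeta:=-\sum_{h\in\Psi\setminus\{h_0\}}a_h\,h_0^{-1}hz\ \in Z(\sigma|S). \]
Then $p(\zeta)=p(z)$. The element $\zeta$ avoids $w$ by the choice of $\Phi$. It avoids $S$ because $h_0^{-1}h\notin S$ for $h\neq h_0$ in $\Psi$.
\end{proof}

\section{Conclusion}

\begin{PROP}\label{PROPMAIN}
Let $G$ be amenable, let $m\ge0$, and let $\sigma$ be a configuration of length $r$ whose core $K$ has cardinality at least $\aleph_m$. Assume that $r+m\le2$, or that $G$ is locally finite with small traces. Then
\[ \Ext^i(\YY(\sigma))=0\qquad\text{for } i\le m. \]
\end{PROP}
\begin{proof}
We use induction on $m$, for all configurations at once. The case $m=0$ is Proposition~\ref{PROPHOM}.

Let $m\ge1$. Let $\mathcal{S}$ be the family of subgroups $S$ with $|S|=|K\cap S|=\aleph_{m-1}$. It is directed and its union is $G$. For $S\in\mathcal{S}$ the configurations $\sigma|S$ and $\sigma*S$ have length $r$ and $r+1$, respectively, and their core has cardinality $\aleph_{m-1}$. The induction hypothesis applies to both and gives
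\begin{equation}\label{eqind}
\Ext^i(\YY(\sigma|S))=\Ext^i(\YY(\sigma*S))=0\qquad\text{for } i\le m-1.
\end{equation}
By Lemma~\ref{LEMMALIMIT}, it remains to show that every $c\in\Ext^m(\YY(\sigma))$ pulls back to zero on $\YY(\sigma|T)$ for every $T\in\mathcal{S}$.

Let $S\supset T$ be given by Proposition~\ref{PROPCLOSED}. Then $S\in\mathcal{S}$, and in particular $|S|<|K|$. If $r+m\le2$, then $r\le1$ and $S$ is avoidable for $\sigma$ by Proposition~\ref{PROPAVOID1}. In the other case it is avoidable by Proposition~\ref{PROPAVOID2}. Let $I\subset\YY(\sigma)$ be the image of $\YY(\sigma|S)$. Then (\ref{eqexact}) yields a short exact sequence
\[ 0\longrightarrow\YY(\sigma*S)\longrightarrow\YY(\sigma|S)^{\off}\longrightarrow I\longrightarrow0. \]
By (\ref{eqind}), the map $\Ext^m(I)\to\Ext^m(\YY(\sigma|S)^{\off})$ is injective. It sends $c|_I$ to zero by the choice of $S$. Hence $c|_I=0$. The map $\YY(\sigma|T)\to\YY(\sigma)$ factors through $\YY(\sigma|S)$, and thus through $I$. So $c$ pulls back to zero on $\YY(\sigma|T)$.
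\end{proof}

\begin{MAIN}\label{MAINTHM}
Let $G$ be a group with $|G|\ge\aleph_n$. Assume that $G$ is amenable and $n\le2$, or that $G$ is locally finite with small traces. Then $H^i(G,AG)=0$ for all $i\le n$ and all abelian groups $A$.
\end{MAIN}
\begin{proof}
Apply Proposition~\ref{PROPMAIN} with $m=n$ to the configuration $(G)$ of length $0$, and use (\ref{eqbasechange}).
\end{proof}

\begin{COR}
Let $\Gamma$ be a group with a normal subgroup $G$ satisfying the assumptions of Main Theorem~\ref{MAINTHM}. Let $k$ be a commutative ring and $P$ a projective $k\Gamma$-module. Then $H^i(\Gamma,P)=0$ for $i\le n$.
\end{COR}
\begin{proof}
As a $G$-module, $P$ is a direct summand of $AG$ for a free $k$-module $A$. So $H^i(G,P)=0$ for $i\le n$, and the Lyndon--Hochschild--Serre spectral sequence gives the assertion.
\end{proof}

\section{Examples: Groups with small traces}\label{SECTEX}

By Main Theorem~\ref{MAINTHM}, Conjecture~\ref{CONJHOLT} holds in all degrees for the groups in this section and for all of their subgroups.

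\begin{DEF}
A {\bf support function} on a group $G$ is a map $\supp$ from $G$ to the finite subsets of some set such that
\begin{enumerate}
\item $\supp(gh^{-1})\subset\supp(g)\cup\supp(h)$ for all $g,h\in G$;
\item for each finite set $J$, only finitely many $g\in G$ satisfy $\supp(g)\subset J$.
\end{enumerate}
\end{DEF}

\begin{PROP}
A group with a support function is locally finite and has small traces.
\end{PROP}
\begin{proof}
By the first condition, the support of any element of $\langle g_1,\dots,g_k\rangle$, $k\ge 1$, is contained in $\bigcup_i\supp(g_i)$. By the second condition this subgroup is finite.

Let $S$, $K$, $Y$ be as in Definition~\ref{DEFTRACES}, and put $J:=\bigcup_{s\in S}\supp(s)$. The set $J$ has at most $|S|$ finite subsets, and $|S|<|K|$. So there are a finite set $J_0$ and distinct elements $k_1,k_2,\dots$ of $K$ with $\supp(k_i)\cap J=J_0$ for all $i$. Let $E_N:=\langle Y,k_1,\dots,k_N\rangle$. Then $|E_N\cap K|\ge N$. Every element of $E_N\cap S$ has support in the finite set $J_0\cup\bigcup_{y\in Y}\supp(y)$. Hence $|E_N\cap S|$ is bounded independently of $N$.
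\end{proof}

\begin{EX}
The following groups have support functions.
\begin{enumerate}
\item The group of finitary permutations of a set. Take the set of moved points.
\item The group of invertible $\Omega\times\Omega$ matrices over a finite field which differ from the identity matrix in finitely many entries, for any set $\Omega$. Take the set of row and column indices of these entries.
\item A direct sum $\bigoplus_\alpha G_\alpha$ of countable locally finite groups. Write $G_\alpha$ as the union of finite subgroups $1=G_{\alpha,0}\subset G_{\alpha,1}\subset\cdots$, and take $\supp(g)=\{(\alpha,i)\mid g_\alpha\notin G_{\alpha,i}\}$.
\item A free group of any rank in a locally finite variety of groups. Take the smallest set $J$ of free generators with $g\in\langle J\rangle$. It exists because the retractions onto the subgroups $\langle J\rangle$ show that $\langle J\rangle\cap\langle J'\rangle=\langle J\cap J'\rangle$.
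\end{enumerate}
\end{EX}

Recall that a group is {\bf locally normal} if each of its finite subsets lies in a finite normal subgroup. Torsion abelian groups are examples.

\begin{PROP}
A locally normal group has small traces.
\end{PROP}
\begin{proof}
Let $S$, $K$, $Y$ be as in Definition~\ref{DEFTRACES}, and let $F\supset Y$ be a finite normal subgroup. For a finite subgroup $K_0\subset K$ put $E:=FK_0$. Then $[E\cap S:K_0\cap S]\le[E:K_0]\le|F|$, and so
\[ \frac{|E\cap K|}{|E\cap S|}\ \ge\ \frac{[K_0:K_0\cap S]}{|F|}. \]
The right hand side is unbounded, because $K$ is locally finite and $K\cap S$ has infinite index in $K$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKLT02}
W.~Dicks, P.~H.~Kropholler, I.~J.~Leary, and S.~Thomas.
Classifying spaces for proper actions of locally finite groups.
{\em J. Group Theory}, 5:453--480, 2002. arXiv:math/0111283.

\bibitem{Hol81}
D.~F.~Holt.
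Uncountable locally finite groups have one end.
{\em Bull. London Math. Soc.}, 13:557--560, 1981.

\bibitem{Jen72}
C.~U.~Jensen.
{\em Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}.
Lecture Notes in Mathematics 254, Springer, 1972.

\bibitem{KT97}
P.~H.~Kropholler and S.~Thomas.
The consistency of Holt's conjectures on cohomological dimension of locally finite groups.
{\em J. London Math. Soc. (2)}, 55:76--86, 1997.

\bibitem{Oso70}
B.~L.~Osofsky.
Homological dimension and cardinality.
{\em Trans. Amer. Math. Soc.}, 151:641--649, 1970.

\bibitem{Roe03}
J.~Roe.
{\em Lectures on coarse geometry}.
University Lecture Series 31, American Mathematical Society, 2003.

\bibitem{Tam54}
D.~Tamari.
A refined classification of semi-groups leading to generalised polynomial rings with a generalized degree concept.
In {\em Proceedings of the International Congress of Mathematicians}, Amsterdam, 1954.

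\end{thebibliography}

\end{document}
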